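\documentclass[a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Rm}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\la}{\langle}
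\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\title[Bounds for partial derivatives with and without UMD]
{Bounds for partial derivatives with and without UMD:\\
a characterization and sharp exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To every estimate $\|\partial^\beta u\|_p\le K\sum_j\|\partial^{\alpha^j}u\|_p$
between derivatives of equal order of $u\in C_c^\infty(\R^n,X)$ we attach an
explicit exponent $\theta\in[0,1]$. If $\theta>0$, the estimate forces $X$ to be
UMD, with UMD constant at most $CK^{1/\theta}$. For $p=2$ this power is optimal,
and if $\theta=0$, the estimate holds in a space without UMD. This replaces the
parity condition of Castro and Hyt\"onen by a necessary and sufficient one.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X\ne\{0\}$ be a Banach space and $1<p<\infty$. We study the a priori estimates
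\begin{equation}\label{eq:estim}
 \|\partial^\beta u\|_{L^p(\R^n,X)}
 \le K\sum_{j=1}^N\|\partial^{\alpha^j}u\|_{L^p(\R^n,X)},
 \quad u\in C_c^\infty(\R^n,X),
\end{equation}
where $\beta,\alpha^j\in\N^n$ and $|\alpha^j|=|\beta|\ge1$ for all $j$. They can
hold only if $\beta$ lies in the convex hull of the $\alpha^j$, and we always
assume this. T.~Hyt\"onen \cite{Hy}, extending a scalar theorem of Besov, Il'in
and Nikol'ski\u{\i}, proved that \eqref{eq:estim} is then true in every UMD
space. Recall that $X$ is UMD when the best constant $\beta_p(X)$ in
\[
 \Big\|\sum_{\ell=1}^r\sigma_\ell d_\ell\Big\|_{L^p(X)}
 \le\beta_p(X)\Big\|\sum_{\ell=1}^r d_\ell\Big\|_{L^p(X)},
\]
taken over all martingale difference sequences and all signs $\sigma_\ell=\pm1$,
is finite. Finiteness does not depend on $p$, and Paley--Walsh martingales
already give the same constant \cite[Section 4.2]{HNVW}.

A converse was found by A.~J.~Castro and Hyt\"onen \cite[Theorem 1.1]{CH},
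building on work of Bourgain \cite{Bou} and of Geiss, Montgomery-Smith and
Saksman \cite{GMS}. They assume a \emph{parity condition}: for some
$F\subset\{1,\dots,n\}$, all the numbers $\sum_{i\in F}(\alpha^j_i-\beta_i)$ are
odd. They conclude from \eqref{eq:estim} that $\beta_p(X)\le KN$. We are not
aware of a later weakening of this hypothesis. Since \eqref{eq:estim} fails for
$p=1$ unless $\beta$ is one of the $\alpha^j$ (Ornstein \cite{Orn}), one might
expect that every nontrivial instance characterizes UMD, with a linear bound.

We show that the parity condition can be relaxed considerably, but that both
expectations are false, and we find the exact answer. Say that
$J\subset\{1,\dots,N\}$ \emph{generates} $\beta$ if $(\beta,1)$ is a linear
combination of the vectors $(\alpha^j,1)$, $j\in J$, both over $\R$ and, after
reduction modulo $2$, over $\Z/2\Z$. For $t\in\R^n$ let
\begin{align*}
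 h_+(t)&=\max_j\,t\cdot(\alpha^j-\beta)\ge0,\\
 h_-(t)&=\min\big\{h\ge0:\{j:t\cdot(\alpha^j-\beta)\ge-h\}
 \text{ generates }\beta\big\},
\end{align*}
with $\min\varnothing=\infty$, and define
\[
 \theta=\sup_{t\in\R^n}\frac{h_-(t)}{h_-(t)+h_+(t)}.
\]
The quotient is read as $0$ if $h_-(t)=0$ and as $1$ if $h_-(t)=\infty$. Thus
$\theta>0$ precisely when there is a closed half-space containing $\beta$ such
that the $\alpha^j$ in it fail to generate $\beta$.

\begin{Th}\label{Th:main}
There is a constant $C$, depending only on the multi-indices, with the following
properties.
\begin{itemize}
\item[$(i)$] If $\theta>0$ and \eqref{eq:estim} holds, then $X$ is UMD and
$\beta_p(X)^\theta\le CK$.
\item[$(ii)$] For every $1\le b<\infty$ there is a finite-dimensional space $X$
with $\beta_2(X)\ge b$ in which \eqref{eq:estim} holds for $p=2$ with
$K\le Cb^\theta$.
\item[$(iii)$] If $\theta=0$, then \eqref{eq:estim} holds for $p=2$ in a
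separable reflexive space which is not UMD.
\end{itemize}
\end{Th}

\begin{Rm}
The parity condition says that the full set $\{1,\dots,N\}$ fails the requirement
modulo $2$. In that case $\theta=1$, and our proof returns the bound
$\beta_p(X)\le KN$. Parts $(ii)$ and $(iii)$ show that neither the exponent nor
the hypothesis in $(i)$ can be improved. We prove these two parts only for $p=2$.
\end{Rm}

Here are two families in which $\theta$ is easily computed.

\begin{Cor}\label{Cor:pure}
Let $\beta$ have at least two nonzero entries, the smallest of them being
$\beta_*$. Then
\[
 \|\partial^\beta u\|_{L^p(\R^n,X)}
 \le K\sum_{j=1}^n\|\partial_j^{|\beta|}u\|_{L^p(\R^n,X)}
\]
holds for some $K$ if and only if $X$ is UMD. Here $\theta=1$ if $|\beta|$ is
even and some $\beta_i$ is odd, and $\theta=1-\beta_*/|\beta|$ otherwise.
\end{Cor}

\begin{proof}
The first case is that of the parity condition. In the second, $J$ generates
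$\beta$ exactly when it contains every $j$ with $\beta_j\ne0$. The numbers
$s_j=t\cdot(\alpha^j-\beta)$ are subject only to $\sum_j\beta_js_j=0$, and
$h_+=\max_js_j$, $h_-=-\min_{\beta_j\ne0}s_j$. Hence
$\beta_*h_-\le(|\beta|-\beta_*)h_+$, and equality occurs with $h_->0$. Now apply
Theorem~\ref{Th:main} and \cite{Hy}.
\end{proof}

For instance, $\|u_{xxyy}\|_p\le K(\|u_{xxxx}\|_p+\|u_{yyyy}\|_p)$ implies
$\beta_p(X)\le CK^2$, and the square cannot be lowered.

\begin{Cor}\label{Cor:plane}
Let $n=p=2$ and $\beta\notin\{\alpha^1,\dots,\alpha^N\}$. Then \eqref{eq:estim}
holds in some space without UMD if and only if each of the sets
$\{\alpha^j:\alpha^j_1>\beta_1\}$ and $\{\alpha^j:\alpha^j_1<\beta_1\}$ has at
least two elements, one of them congruent to $\beta$ modulo $2$. In particular,
there is a space without UMD in which
\[
 \|u_{xxyy}\|_2\le K\big(\|u_{xxxx}\|_2+\|u_{xxxy}\|_2
 +\|u_{xyyy}\|_2+\|u_{yyyy}\|_2\big).
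\]
\end{Cor}

\begin{proof}
All the multi-indices lie on a line, so $\theta=0$ means that both sets generate
$\beta$. Over $\R$ this requires two points, and modulo $2$ it requires a point
congruent to $\beta$.
\end{proof}

Behind Theorem~\ref{Th:main} is the principle that what an estimate says about
the UMD constant can be read off from \emph{two} frequencies. Let $P_0,\dots,P_N$
be nonzero real homogeneous polynomials on $\R^n$ of a common degree $s\ge1$, and
consider
\begin{equation}\label{eq:general}
 \|P_0(\partial)u\|_{L^{p_0}(\R^n,X)}
 \le K\sum_{j=1}^N\|P_j(\partial)u\|_{L^{p_j}(\R^n,X)},
 \quad u\in C_c^\infty(\R^n,X).
\end{equation}
For $1\le b\le\infty$, let $\kappa(b)\in(0,\infty]$ be the best constant in
\begin{equation}\label{eq:kappa}
 |A_0^+|\le\kappa(b)\sum_{j=1}^N\big(|A_j^+|+b^{-1}|A_j^-|\big),
 \qquad A_j^\pm=cP_j(\xi)\pm c'P_j(\xi'),
\end{equation}
where $c,c'\in\R$ and $\xi,\xi'\in\R^n$ are arbitrary. It is nondecreasing in $b$.

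\begin{Th}\label{Th:two}
\leavevmode
\begin{itemize}
\item[$(i)$] If \eqref{eq:general} holds with all exponents equal to
$p\in(1,\infty)$, then $\kappa(\beta_p(X))\le K$.
\item[$(ii)$] If $\kappa(\infty)=\infty$ and \eqref{eq:general} holds with any
exponents $p_0,\dots,p_N\in[1,\infty)$, then $X$ is UMD.
\item[$(iii)$] Suppose that all the $P_j$ are monomials, or that $P_1,\dots,P_N$
have no common zero in $\R^n\setminus\{0\}$. If $b$ and $\kappa(b)$ are finite,
there is a finite-dimensional $X$ with $\beta_2(X)\ge b$ in which
\eqref{eq:general} holds with all exponents equal to $2$ and
$K\le C\sqrt N\,\kappa(b)$. Here $C$ is an absolute constant.
\end{itemize}
\end{Th}

We shall see that $\theta>0$ implies $\kappa(\infty)=\infty$. So in
Theorem~\ref{Th:main}$(i)$, UMD remains necessary when each term carries its own
Lebesgue exponent. The condition $\kappa(\infty)<\infty$ is a real relative of
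the Lipschitz saturation of Pham and Teissier, which has been described for
complex toric singularities in \cite{BCG}; we do not use that description.

The main work lies in part $(iii)$. Our spaces are made from an $\ell^1$ norm and
a Hilbert norm on a binary tree. Essentially this couple was used by E.~Lorist
and J.~van Neerven \cite{LN} to show that the quadratic bounds between the Hilbert
transform and UMD constants are sharp. Van Neerven \cite{vN} used square sums of
its $K$-functionals, and the branch martingale, which he attributes to Geiss, to
separate UMD from its one-sided versions and from Stein's inequality. Our norms
have the same form, and we test them on the same martingale. Those papers
estimate linear operators, however. Here it does not help to write
$P_0(\partial)=\sum_jT_jP_j(\partial)$ with smooth even homogeneous multipliers
$T_j$, because a nonconstant multiplier of this kind already controls the UMD
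constant \cite{GMS}. The new ingredient is Proposition~\ref{Prop:comm}: in the
limit of deep trees, Fourier multipliers still commute after compression to the
subspace generated by the paths.

Section~\ref{sec:transf} contains the passage to martingales and the necessity
results. The compressed multipliers are studied in Section~\ref{sec:tree}, and
the proofs of both theorems are completed in Section~\ref{sec:proofs}.

\section{Transference to martingales}\label{sec:transf}

We use Bourgain's method of rapidly increasing frequencies \cite{Bou}, as do
\cite{CH,GMS}, in the following direct form.

\begin{Lem}\label{Lem:transf}
Assume \eqref{eq:general}. For $\ell=1,\dots,r$, let
$\xi_\ell\in\R^n\setminus\{0\}$, let $a_\ell\in L^\infty(\T)$ be real with mean
zero, and let $\Phi_\ell:\T^{\ell-1}\to X$ be simple. Put
\[
 F_j(t)=\sum_{\ell=1}^rP_j(\xi_\ell)a_\ell(t_\ell)\Phi_\ell(t_1,\dots,t_{\ell-1}).
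\]
Then $\|F_0\|_{L^{p_0}(\T^r,X)}\le K\sum_{j=1}^N\|F_j\|_{L^{p_j}(\T^r,X)}$.
\end{Lem}

\begin{proof}
By approximation, we may take $a_\ell$ and $\Phi_\ell$ to be trigonometric
polynomials. Choose periodic $b_\ell$ with $b_\ell^{(s)}=a_\ell$. For
$\phi\in C_c^\infty(\R^n)$ and large $\lambda$, set
$t_\ell(x)=\lambda^\ell\xi_\ell\cdot x$ and
\[
 u(x)=\phi(x)\sum_{\ell=1}^r\lambda^{-s\ell}b_\ell(t_\ell(x))
 \Phi_\ell(t_1(x),\dots,t_{\ell-1}(x)).
\]
The Leibniz rule gives $P_j(\partial)u(x)=\phi(x)F_j(t(x))+O(1/\lambda)$,
uniformly in $x$. For $\Psi\in C(\T^r)$ we have
$\int|\phi|^{p_j}\Psi(t(x))\,dx\to\int|\phi|^{p_j}\int_{\T^r}\Psi$ as
$\lambda\to\infty$; for characters this is the Riemann--Lebesgue lemma. Let
$\lambda\to\infty$ in \eqref{eq:general}, and then let $\phi$ tend to the
indicator of the unit cube.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:two}, $(i)$ and $(ii)$]
Let $f=\sum_\ell\eps_\ell d_\ell(\eps_1,\dots,\eps_{\ell-1})$ be a finite
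Paley--Walsh martingale, realized with $\eps_\ell=\sgn t_\ell$ on
$\T=[-1/2,1/2)$, and let $g=\sum_\ell\sigma_\ell\eps_\ell d_\ell$. In
Lemma~\ref{Lem:transf} take $\Phi_\ell=d_\ell$, and take $(a_\ell,\xi_\ell)$ to be
$(2c\sgn,\xi)$ if $\sigma_\ell=1$ and $(-2c'\sgn,\xi')$ if $\sigma_\ell=-1$. We
obtain
\begin{equation}\label{eq:fg}
 \|A_0^+g+A_0^-f\|_{p_0}\le K\sum_{j=1}^N\|A_j^+g+A_j^-f\|_{p_j}.
\end{equation}
Interchanging $(c,\xi)$ and $(c',\xi')$ changes the signs of the $A_j^-$ only.
Averaging the two inequalities yields
\begin{equation}\label{eq:fg2}
 |A_0^+|\,\|g\|_{p_0}
 \le K\sum_{j=1}^N\big(|A_j^+|\,\|g\|_{p_j}+|A_j^-|\,\|f\|_{p_j}\big).
\end{equation}
Part $(i)$ follows by letting $\|g\|_p/\|f\|_p\to\beta_p(X)$.

For $(ii)$, suppose that $X$ is not UMD. Then for each $0<\eps<1$ there is a pair
$f,g$ whose maximal functions satisfy $f^*\le\eps$ and $\PP(g^*>1)>1/20$. We
recall Burkholder's argument \cite{Bur} for this. Suppose that there is no such
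pair, and put $\delta=\eps/4$. Given any $f,g$ and $\lambda>0$, let $\mu$ be the
first $k$ with $\|g_k\|>\lambda$, and $\tau$ the first $k$ with
$\|f_k\|>\delta\lambda$ or $\|d_{k+1}\|>2\delta\lambda$. The martingale formed by
the differences with $\mu<\ell\le\tau$ is bounded by $4\delta\lambda$, and the
maximal function of its transform exceeds $\lambda$ on
$\{g^*>3\lambda,f^*\le\delta\lambda\}$. Conditioning at time $\mu$ gives
\[
 \PP(g^*>3\lambda,\ f^*\le\delta\lambda)\le\tfrac1{20}\PP(g^*>\lambda).
\]
Integration against $\lambda\,d\lambda$ and Doob's inequality show that
$\beta_2(X)<\infty$, a contradiction.

Take such a pair and stop it when $\|g_k\|$ first exceeds $1$. Then
$\|f\|_\infty\le\eps$, $\|g\|_\infty\le1+2\eps$ and $\|g\|_1\ge1/20$. Letting
$\eps\to0$ in \eqref{eq:fg2}, we get $\kappa(\infty)\le20K$.
\end{proof}

One half of the UMD property survives in every nontrivial case, including
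$\theta=0$. It is the Paley--Walsh form of Garling's UMD$^-$ inequality.

\begin{Prop}\label{Prop:minus}
Suppose that $P_0$ is not in the linear span of $P_1,\dots,P_N$ and that
\eqref{eq:general} holds with all exponents equal to $p$. Then
$\|\sum_\ell\eps_\ell d_\ell\|_p\le CK\|\sum_\ell\eps_\ell'd_\ell\|_p$ for all
Paley--Walsh martingales, where $(\eps_\ell')$ is an independent copy of
$(\eps_\ell)$ and $C$ depends only on the $P_j$.
\end{Prop}

\begin{proof}
There are finitely many $\xi_i\ne0$ and $c_i\in\R$ with $\sum_i|c_i|=1$ such that
$\gamma_j=\sum_ic_iP_j(\xi_i)$ vanishes for $j\ge1$ but not for $j=0$. Let
$\rho_{\ell i}$ be independent symmetric signs. With one further coordinate of
the torus for each $\ell$, realize the independent signs $\eps_\ell$ so that
$\E(\eps_\ell\,|\,(\rho_{\ell i})_i)=\sum_ic_i\rho_{\ell i}$. Then
$\zeta^j_\ell=\sum_iP_j(\xi_i)\rho_{\ell i}$ satisfies
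$\E(\zeta_\ell^j\,|\,\eps_\ell)=\gamma_j\eps_\ell$. Lemma~\ref{Lem:transf}, with
$a=0$ at the further coordinates, gives
\[
 \Big\|\sum_\ell\zeta_\ell^0d_\ell\Big\|_p
 \le K\sum_{j=1}^N\Big\|\sum_\ell\zeta_\ell^jd_\ell\Big\|_p.
\]
Condition on all the $\eps_\ell$. The left side is at least
$|\gamma_0|\,\|\sum_\ell\eps_\ell d_\ell\|_p$. For $j\ge1$ the $\zeta^j_\ell$ are
conditionally independent, centred and bounded, so symmetrization and the
contraction principle bound the right side as required.
\end{proof}

\section{Compression results for Fourier multipliers}\label{sec:tree}

Let $\cT_r$ be the set of binary words $v$ of length $1\le|v|\le r$, and write
$v\preceq w$ if $v$ is a prefix of $w$. On $\C^{\cT_r}$ we consider the norms
\[
 \|x\|_{a,c}=\Big(\frac1r\sum_{k=1}^r\big\|(x_v)_{|v|=k}\big\|_{\ell^c}^a\Big)^{1/a},
 \qquad \|x\|_H=\|x\|_{2,2},\qquad\|x\|_B=\|x\|_{3,3/2}.
\]
Pairings refer to the inner product of $H$, and products and lattice operations
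are coordinatewise. The \emph{paths} $\pi_w=1_{\{v:v\preceq w\}}$ form a basis:
$x=\sum_wc_w\pi_w$ with $c_w=x_w-x_{w0}-x_{w1}$, where missing coordinates count
as zero. Set
\[
 \|x\|_E=\sum_w|c_w|,\qquad\text{so that}\qquad
 \|x\|_{E^*}=\max_w|\la x,\pi_w\ra|.
\]
We have $\|x\|_{a,c}\le\|x\|_E$ and $\|x\|_H\le\|x\|_B$. Moreover,
\begin{equation}\label{eq:basic}
 \big\||x|\big\|_E\le2\|x\|_E,\qquad
 |\la x,y\ra|\le\|x\|_{1,\infty}^{1/3}\|x\|_H^{2/3}\|y\|_B.
\end{equation}
The first bound holds because the coefficients $|x_w|-|x_{w0}|-|x_{w1}|$ of $|x|$
are at most $|c_w|$ and have a nonnegative sum. The second is H\"older's
inequality.

Fix powers of two $r_\nu\to\infty$ and a free ultrafilter, along which all limits
in $\nu$ are taken. Constants never depend on $\nu$, and $\eta$ always denotes a
negative integer power of two. Let $\Omega=\R^d\times\Gamma$, where $d\ge0$ and
$\Gamma$ is a $\sigma$-finite measure space of parameters. We write $\cH$ for the
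ultraproduct of the spaces $L^2(\Omega,H)$ with $r=r_\nu$. This is the Hilbert
lattice of bounded sequences $x=(x^\nu)$, modulo those whose norms tend to zero.
We usually omit the index $\nu$, and put
\[
 [x]_Y=\lim_\nu\|x^\nu\|_{L^2(\Omega,Y)},\qquad\|x\|=[x]_H.
\]
Let $\cE\subset\cB\subset\cH$ be the closures of the subspaces represented by
sequences with $[x]_E<\infty$ and $[x]_B<\infty$, respectively, and let $\Pi$ be
the orthogonal projection onto $\cE$. By duality,
\begin{equation}\label{eq:Eperp}
 \cE^\perp=\{x\in\cH:[x]_{E^*}=0\}.
\end{equation}
By \eqref{eq:basic}, for every bounded sequence $(x_k)$ in $\cH$,
\begin{equation}\label{eq:Bperp}
 [x_k]_{1,\infty}\to0\quad\Longrightarrow\quad
 \la x_k,y\ra\to0\ \text{ for all }y\in\cB.
\end{equation}

Let $\cM_d$ be the algebra of measurable symbols $m(\xi,\gamma)$ which are smooth
in $\xi\in(\R\setminus\{0\})^d$ and satisfy
$\sup_{\xi,\gamma}|\xi^\alpha\partial_\xi^\alpha m|<\infty$ for every $\alpha$.
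The Fourier multiplier $T_m$ acts on $\cH$ coordinatewise. The main result of
this section is the following.

\begin{Prop}\label{Prop:comm}
The operators $\Pi T_m|_{\cE}$, $m\in\cM_d$, commute with each other.
\end{Prop}

The idea is to split $\cE$. On one part, which has vanishing mean oscillation
along paths, the compressions turn out to be multiplication operators. On the
remaining parts one frequency variable can be frozen, which allows an induction
on $d$.

We first list the classical tools; let $d\ge1$. Write $\la Z\ra_I$ for the average
over an interval $I$ in the $i$th variable. Let $M_i$ be the uncentred maximal
operator in that variable, applied coordinatewise, and let
$M_i^\#Z=\sup_I1_I\la\|Z-\la Z\ra_I\|\ra_I$. The maximal operator and the
coordinatewise dyadic square function are bounded on $L^2(\R,\ell^a(\ell^c))$ for
$1<a,c<\infty$; see \cite{Rub}. The dyadic square function of Hilbert space
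valued functions is of weak type $(1,1)$. Finally, for $m\in\cM_d$ the operator
$T_m$ is bounded on $L^2(\R^d,\varpi)$ for every weight $\varpi$ satisfying the
$A_2$ condition over axis-parallel rectangles, with a bound depending only on the
$A_2$ constant and the symbol estimates. This is the weighted Marcinkiewicz
theorem; see \cite{Kur}.

Let $A\ge1$ bound $M=M_1\cdots M_d$ on $L^2(\Omega,Y)$ for $Y=H,B,B^*$, and let
$\cR x=\sum_{l\ge0}(2A)^{-l}M^l|x|$ be Rubio de Francia's operator. Its norm on
these spaces is at most $2$, and $M\cR x\le2A\,\cR x$. For fixed $v$ and $\gamma$,
the weight $\cR y_v/\cR x_v$ therefore has $A_2$ constant at most $4A^2$, unless
one of the two functions vanishes identically. Using it and the Cauchy--Schwarz
inequality, we get
\begin{equation}\label{eq:RdF}
 |\la T_mx,y\ra|^2\le C\la|x|,\cR y\ra\la\cR x,|y|\ra,
 \qquad x,y\in L^2(\Omega,H).
\end{equation}
In particular $T_m$ is bounded on $L^2(\Omega,B)$, and so $T_m\cB\subset\cB$.

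For $1\le i\le d$ we define
\[
 x^{\#i}=\max_wM_i^\#\la x,\pi_w\ra,\qquad
 \cF_i=\{x\in\cH:\lim_\nu\|x^{\#i}\|_{L^2(\Omega)}=0\},\qquad
 \cL=\cE\cap\bigcap_{i=1}^d\cF_i.
\]
Since $x^{\#i}\le2M_i\|x\|_{E^*}$, the subspace $\cF_i$ is well defined and
closed, and it contains $\cE^\perp$. Thus
\begin{equation}\label{eq:split}
 \cE=\cF_i^\perp\oplus(\cE\cap\cF_i).
\end{equation}

\begin{Lem}\label{Lem:flat}
If $x\in\cE\cap\cF_i$, then $\lim_\nu\|\max_wM_i^\#(\pi_wx)\|_{L^2(\Omega)}=0$,
where $\pi_wx$ is regarded as an $H$-valued function. Moreover, $\cL$ is a closed
sublattice of $\cH$.
\end{Lem}

\begin{proof}
It suffices to consider $|w|=r$. Divide the path to $w$ into $1/\eta$ consecutive
blocks of $\eta r$ words. Let $Q_w$ be the orthogonal projection of $H$ onto the
vectors supported on this path and constant on the blocks. The value of $Q_wx$ on
a block has the form $\eta^{-1}\la x,\pi_{w'}-\pi_{w''}\ra$ (with
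$\pi_\varnothing=0$), so $M_i^\#(Q_wx)\le2\eta^{-2}x^{\#i}$. Also,
$\|\pi_wy-Q_wy\|_H\le\eta^{1/2}\|y\|_E$, because only one block contributes when
$y$ is a path. Hence
\[
 \max_wM_i^\#(\pi_wx)\le2\eta^{-2}x^{\#i}
 +2M_i\big(\eta^{1/2}\|y\|_E+\|x-y\|_H\big).
\]
Take $[y]_E<\infty$ and pass to the limit in $\nu$. Then let $\eta\to0$ and
$y\to x$. This proves the first claim.

As $\la|x|,\pi_w\ra$ is a $1$-Lipschitz function of $\pi_wx$, it follows that
$|x|\in\cF_i$, while $|x|\in\cE$ by \eqref{eq:basic}. Stability under complex
conjugation is clear.
\end{proof}

\begin{Lem}\label{Lem:local}
If $x,x'\in\cL$ are nonnegative and $\la x,x'\ra=0$, then $\la T_mx,x'\ra=0$ for
every $m\in\cM_d$.
\end{Lem}

\begin{proof}
By \eqref{eq:RdF}, it is enough to show that $\cR x\wedge x'=0$. We use
nonnegative representatives. Let $(\tau_lx)_w$ be the value of $x$ at the prefix
of $w$ of length $|w|-l$, and zero if $l\ge|w|$. The map $\tau_l$ is a
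contraction for the norms $\|\cdot\|_{a,\infty}$. Let $z$ be the average of
$\tau_lx$ over $0\le l<\eta r$. The sequence $z$ need not be bounded in
$L^2(\Omega,H)$, but $u\wedge z$ and $(u-z)_+$ are well defined in $\cH$ for
$0\le u\in\cH$.

We first show that
\begin{equation}\label{eq:z}
 \|(x-z)_+\|+\|x'\wedge z\|\longrightarrow0\quad\text{as }\eta\to0.
\end{equation}
If $y=\sum_vc_v\pi_v\ge0$, each child of $v$ carries a value at most $y_v+|c_v|$.
So $(y-\tau_ly)_w\le\sum_{k-l\le|v|<k}|c_v|$ for $|w|=k>l$. Bounding the first
$l$ levels trivially, we obtain
$\|(y-\tau_ly)_+\|_{2,\infty}^2\le2(l/r)\|y\|_E^2$. By \eqref{eq:basic}, $x$ can
be approximated by such $y$ with $[y]_E<\infty$. Therefore
\[
 \omega_x(\eta):=\lim_\nu\max_{l<\eta r}
 \big\|\,\|(x-\tau_lx)_+\|_{2,\infty}\big\|_{L^2(\Omega)}\longrightarrow0
 \quad\text{as }\eta\to0,
\]
and likewise for $x'$. By convexity, $[(x-z)_+]_{2,\infty}\le\omega_x(\eta)$.
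Averaging the inequality $(\tau_lx)x'\le\tau_l(xx')+(\tau_lx)(x'-\tau_lx')_+$ over
$l$ gives
\[
 [x'\wedge z]_{2,\infty}^2\le\la x,x'\ra+\|x\|\,\omega_{x'}(\eta)
 =\|x\|\,\omega_{x'}(\eta).
\]
Both $u=(x-z)_+$ and $u=x'\wedge z$ satisfy $\|u\|^2\le\la u,x+x'\ra$, so
\eqref{eq:z} follows from \eqref{eq:Bperp}.

Next, for scalar functions $0\le U\le Z$ in $L^2(\R)$ we have
\begin{equation}\label{eq:scalar}
 \int(M_iU-Z)_+^2\le3\int(M_iU)^{3/2}(M_i^\#Z)^{1/2}.
\end{equation}
Indeed, any compact subset of $O_t=\{M_iU>t\}$ is covered, with overlap at most
two, by intervals $I\subset O_t$ on which $\la Z\ra_I\ge\la U\ra_I>t$. There
$(t-Z)_+\le|Z-\la Z\ra_I|$, and so $\int_I(t-Z)_+^{1/2}\le\int_I(M_i^\#Z)^{1/2}$.
Thus $\int_{O_t}(t-Z)_+\le2t^{1/2}\int_{O_t}(M_i^\#Z)^{1/2}$, and we integrate
over $t>0$.

Now fix $\eta$ and consider the closed convex set
$\cC=\{u\in\cB:u\ge0,\ (u-z)_+=0\}$. Classes of sequences with $0\le u\le z$ and
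$[u]_B<\infty$ are dense in it. Since $\max_wM_i^\#z_w\le2\eta^{-1}x^{\#i}$,
summing \eqref{eq:scalar} over the coordinates gives, for such $u$,
\[
 \|(M_iu-z)_+\|^2\le C\eta^{-1/2}[u]_B^{3/2}\lim_\nu\|x^{\#i}\|_{L^2}^{1/2}=0.
\]
Hence $M_i\cC\subset\cC$ for all $i$, and consequently $\frac12\cR\,\cC\subset\cC$.
We apply this to $x\wedge z$. Since $\cR x\le\cR(x\wedge z)+\cR((x-z)_+)$, we
arrive at
\[
 \|\cR x\wedge x'\|\le2\|x'\wedge z\|+2\|(x-z)_+\|,
\]
and \eqref{eq:z} finishes the proof.
\end{proof}

Let $\cD$ be a dyadic grid in the $i$th variable. For $I\in\cD$ with halves
$I_\pm$, put $\Delta_Ix=\frac12(\la x\ra_{I_+}-\la x\ra_{I_-})$. For a family
$h=(h_I)$ write
\[
 [h]_{\cD,Y}^2=\lim_\nu\int\sum_{I\in\cD}|I|\,\|h_I\|_Y^2,
\]
the integral being over the other variables of $\Omega$. Thus
$[\Delta x]_{\cD,H}=\|x\|$.

\begin{Lem}\label{Lem:dyadic}
\leavevmode
\begin{itemize}
\item[$(a)$] If $x\in\cB\cap\cF_i$, then $[\Delta x]_{\cD,E^*}=0$.
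\item[$(b)$] If $x\in\cE\cap\cF_i$, then $[\Delta x]_{\cD,(1,\infty)}=0$.
\end{itemize}
\end{Lem}

\begin{proof}
We use a variant of the tent space inequality of Coifman, Meyer and Stein
\cite{CMS}. If $F_I\ge0$ and $S(F)=(\sum_IF_I^21_I)^{1/2}\in L^2(\R)$, and if $Z$
takes values in a Hilbert space, then
\begin{equation}\label{eq:tent}
 \sum_I|I|F_I^{3/2}\|\Delta_IZ\|^{1/2}\le C\int S(F)^{3/2}(M_i^\#Z)^{1/2}.
\end{equation}
To prove it, let $S_I^2=\sum_{J\supseteq I}F_J^2$, let $l\in\Z$, and let $J$ be
maximal with $S_J>2^l$. The intervals $I\subset J$ with $S_I\le2^{l+1}$ satisfy
$\sum F_I^21_I\le4^{l+1}$. By H\"older's inequality, and then the weak type bound
with Kolmogorov's inequality, they contribute at most
\[
 C2^{3l/2}\int_J\Big(\sum_{I\subset J}\|\Delta_IZ\|^21_I\Big)^{1/4}
 \le C2^{3l/2}\int_J(M_i^\#Z)^{1/2}.
\]
As $J\subset\{S(F)>2^l\}$, summation over $J$ and $l$ gives \eqref{eq:tent}. For
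a family of pairs $(F^w,Z_w)$ on $\Omega$, it follows that
\begin{equation}\label{eq:tent2}
 \int\sum_{w,I}|I|(F^w_I)^{3/2}\|\Delta_IZ_w\|^{1/2}
 \le C\big\|(S(F^w))_w\big\|_{L^2(\ell^{3/2})}^{3/2}
 \big\|\max_wM_i^\#Z_w\big\|_{L^2}^{1/2}.
\end{equation}

$(a)$ Let $[y]_B<\infty$. For a fixed $I$, put $h=\Delta_Ix$, $h'=\Delta_Iy$ and
$\zeta_v=\la h,\pi_v\ra$, so that $|\zeta_v|\le\|h\|_H$. The increments of
$\zeta$ along a path are $h_v/r$. Therefore, by telescoping and Jensen's
inequality,
\[
 |\zeta_w|^2\le\frac2r\sum_{v\preceq w}|h_v||\zeta_v|
 \le2\|h-h'\|_H\|h\|_H
 +2\|h\|_H^{2/3}\Big(\frac1r\sum_{v\in\cT_r}|h_v'|^{3/2}|\zeta_v|^{1/2}\Big)^{2/3}.
\]
Take the maximum over $w$, multiply by $|I|$, sum and integrate. We use
H\"older's inequality, and then \eqref{eq:tent2} on each level of the tree, with
$F^v_I=|\Delta_Iy_v|$ and $Z_v=\la x,\pi_v\ra$. This gives
\[
 [\Delta x]_{\cD,E^*}^2\le2\|x-y\|\,\|x\|
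 +C\|x\|^{2/3}[y]_B\lim_\nu\|x^{\#i}\|_{L^2}^{1/3}=2\|x-y\|\,\|x\|.
\]
Now let $y\to x$.

$(b)$ Let $y=\sum_wc_w\pi_w$ satisfy $[y]_E<\infty$, and put
$\sigma=\sum_w|c_w|\pi_w$. Then $|y|\le\sigma$, and $\sigma$ is nonincreasing along
paths. Its sum over any set of pairwise incomparable words is at most $\|y\|_E$.
Set
\[
 \Lambda_I=\sup_{J\supseteq I}\la\|y\|_E\ra_J
 +\Big(\sum_{J\supseteq I}\|\Delta_Jx\|_H^2\Big)^{1/2},
 \qquad\Lambda=\sup_I\Lambda_I1_I,
\]
so that $\lim_\nu\|\Lambda\|_{L^2}<\infty$. Given $\delta>0$, call $v$
\emph{heavy} for $I$ if $\la\sigma_v\ra_I>\delta\Lambda_I$, and \emph{light}
otherwise. Prefixes of heavy words are heavy, and there are at most $1/\delta$
maximal heavy words. Let $G$ be the set of words whose length is a multiple of
$\eta r$. We split the coordinates of $\Delta_Ix$ into three groups.

\emph{Light words.} Let $u$ be the positive or negative part of
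$\operatorname{Re}y_v$ or $\operatorname{Im}y_v$. We have
$\frac12(a+h)^{3/2}+\frac12(a-h)^{3/2}-a^{3/2}\ge\frac38h^2a^{-1/2}$ for
$|h|\le a$, $a>0$. Hence, if $v$ is light for $I$,
\[
 |\Delta_Iu|^2\le3(\delta\Lambda_I)^{1/2}
 \Big(\tfrac12\la u\ra_{I_+}^{3/2}+\tfrac12\la u\ra_{I_-}^{3/2}-\la u\ra_I^{3/2}\Big).
\]
The bracket is nonnegative for every $I$, and $\Lambda_I\le\Lambda_{I_\pm}$. After
multiplication by $|I|$, the sum of the right sides over all $I$ is thus
dominated by a telescoping sum, which is at most
$3\delta^{1/2}\int\Lambda^{1/2}u^{3/2}$. Since
$r^{-1}\sum_v\sigma_v^{3/2}\le\|y\|_E^{3/2}$, the light part of $\Delta x$ has
$[\,\cdot\,]_{\cD,H}$ at most $\|x-y\|+C(x,y)\delta^{1/4}$.

\emph{Prefixes of heavy words in $G$.} For $w\in G$, let $F_I^w=\|\Delta_Ix\|_H$ if
$w$ is heavy for $I$, and $F^w_I=0$ otherwise. The squared $H$-norm of this part
of $\Delta_Ix$ is at most
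\[
 \sum_{w\in G}(F_I^w)^{3/2}\|\Delta_I(\pi_wx)\|_H^{1/2}.
\]
The definition of $\Lambda_I$ gives $S(F^w)\le\delta^{-1}M_i\sigma_w$, and
$\sum_{w\in G}\sigma_w\le\eta^{-1}\|y\|_E$. By \eqref{eq:tent2}, the maximal
inequality in $L^2(\ell^{3/2})$ and Lemma~\ref{Lem:flat}, this part has
$[\,\cdot\,]_{\cD,H}=0$.

\emph{The other heavy words.} There are at most $\eta r/\delta$ of them, so they
contribute at most $(\eta/\delta)^{1/2}\|\Delta_Ix\|_H$ to
$\|\Delta_Ix\|_{1,\infty}$.

Altogether,
$[\Delta x]_{\cD,(1,\infty)}\le\|x-y\|+C(x,y)\delta^{1/4}+(\eta/\delta)^{1/2}\|x\|$.
Let $\eta\to0$, then $\delta\to0$, and finally $y\to x$.
\end{proof}

Let $\psi\in C_c^\infty(\R)$ satisfy $\int\psi=0$ and
$\int_\R|\widehat\psi(\tau)|^2\,d\tau/|\tau|=1$. Put
$\psi_t=|t|^{-1}\psi(\cdot/t)$ and $Wx(\cdot,t)=\psi_t*x$, with convolution in the
$i$th variable. Then $W$ is an isometry from $\cH$ into $\cH'$. Here and below,
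primes on $\cH,\cE,\cB,\Pi$ refer to the measure space
$\Omega'=\Omega\times(\R\setminus\{0\},dt/|t|)$.

\begin{Lem}\label{Lem:wavelet}
We have
\[
 W(\cF_i^\perp)\subset\cE',\qquad W(\cB\cap\cF_i)\perp\cE',\qquad
 W(\cE\cap\cF_i)\perp\cB'.
\]
\end{Lem}

\begin{proof}
The adjoint $W^*$ is a Calder\'on--Zygmund operator from $L^2(dt/|t|)$-valued
functions to scalar functions. The usual pointwise estimate for the sharp
function of such an operator (see \cite[Chapter V]{GR}), applied to each
$\la F,\pi_w\ra$, gives
\[
 (W^*F)^{\#i}\le C\big(M_i(V^{3/2})\big)^{2/3},\qquad
 V^2=\int\|F(\cdot,t)\|_{E^*}^2\frac{dt}{|t|}.
\]
By \eqref{eq:Eperp}, $W^*$ maps $(\cE')^\perp$ into $\cF_i$. This is the first
assertion.

For each $(s,t)$, the support of $\psi_t(s-\cdot)$ lies in an interval $I$ with
$|I|\simeq|t|$ from one of three fixed dyadic grids $\cD_1,\cD_2,\cD_3$. Expand
$x-\la x\ra_I$ in Haar functions. Since $\psi$ is Lipschitz with integral zero,
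for any norm $Y$ we get
\[
 \|Wx(s,t)\|_Y\le C\sum_{J\subset I}\frac{|J|^2}{|I|^2}\|\Delta_Jx\|_Y
 \le C\Big(\sum_{J\subset I}\frac{|J|^2}{|I|^2}\|\Delta_Jx\|_Y^2\Big)^{1/2}.
\]
The pairs $(s,t)$ assigned to $I$ have $ds\,dt/|t|$-measure at most $C|I|$. Hence
$[Wx]_Y\le C\sum_{k=1}^3[\Delta x]_{\cD_k,Y}$. The other two assertions now follow
from Lemma~\ref{Lem:dyadic}, \eqref{eq:Eperp} and \eqref{eq:Bperp}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:comm}]
Write $\widetilde T_m=\Pi T_m|_\cE$. We argue by induction on $d$, for all
$\Gamma$ simultaneously. If $d=0$, the $T_m$ are multiplications by bounded scalar
functions. They preserve $\cE$, and the claim is clear.

Let $d\ge1$, and fix $i$ and $0<\eps<1/2$. Choose $\psi$ as above with
$\int_{|\tau-1|>\eps}|\widehat\psi(\tau)|^2\,d\tau/|\tau|\le\eps^2$. A suitable
multiple of the derivative of $e^{2\pi is}\phi(s/\lambda)$, with
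$0\ne\phi\in C_c^\infty(\R)$ and $\lambda$ large, will do. Let $m'$ be obtained
from $m$ by substituting $1/t$ for $\xi_i$. If we regard $t$ and the $i$th space
variable as parameters, then $m'$ belongs to the class $\cM_{d-1}$ on $\Omega'$.
Since $|m-m'|\le C\eps$ when $|t\xi_i-1|\le\eps$, Plancherel's theorem gives
\begin{equation}\label{eq:freeze}
 \|WT_m-T_{m'}W\|\le C\eps,
\end{equation}
with $C$ depending only on $m$.

Let $x\in\cF_i^\perp$. By Lemma~\ref{Lem:wavelet}, $Wx\in\cE'$, and so
$T_{m'}Wx\in\cB'$. For $y\in\cE\cap\cF_i$ the same lemma gives
\[
 \la T_mx,y\ra=\la T_{m'}Wx,Wy\ra+O(\eps)=O(\eps).
\]
Since $\eps$ is arbitrary, \eqref{eq:split} shows that
$\widetilde T_mx\in\cF_i^\perp$. In particular $W\widetilde T_mx\in\cE'$. The
remainder $T_mx-\widetilde T_mx$ lies in $\cB\cap\cE^\perp\subset\cB\cap\cF_i$, so
its image under $W$ is orthogonal to $\cE'$. Thus $W\widetilde T_mx=\Pi'WT_mx$, and
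\eqref{eq:freeze} yields
\[
 \|W\widetilde T_mx-\widetilde T_{m'}Wx\|\le C\eps\|x\|,\qquad x\in\cF_i^\perp.
\]
The operators $\widetilde T_{m'}$ commute by the induction hypothesis. Therefore
the commutator of $\widetilde T_{m_1}$ and $\widetilde T_{m_2}$ has norm $O(\eps)$
on $\cF_i^\perp$, and hence vanishes there.

It remains to consider $\cL$, which is the orthogonal complement of
$\sum_i\cF_i^\perp$ in $\cE$. It is invariant under every $\widetilde T_m$, because
$\widetilde T_m^*=\widetilde T_{\bar m}$. By Lemma~\ref{Lem:flat} and Kakutani's
representation theorem \cite[Theorem 1.b.2]{LT}, $\cL$ is isometric as a lattice
to a space $L^2(\mu)$, where $\mu$ is a direct sum of finite measures. By
Lemma~\ref{Lem:local}, $\widetilde T_m|_\cL$ commutes with multiplication by every
indicator function. It is therefore a multiplication operator, and such operators
commute.
\end{proof}

Commutativity lets us read the squared distance to $\cE$ as a variance, and a
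variance involves only two points at a time. From now on $\Omega=\R^n$ and
$\Pi^\perp=I-\Pi$.

\begin{Prop}\label{Prop:quot}
Let $m_0,\dots,m_N\in\cM_n$ be real. Suppose that
\begin{equation}\label{eq:twopoint}
 |cm_0(\xi)-c'm_0(\xi')|^2\le L^2\sum_{j=1}^N|cm_j(\xi)-c'm_j(\xi')|^2
 +\frac{L^2}{b^2}\big(|c|^2+|c'|^2\big)
\end{equation}
for all $c,c'\in\C$ and $\xi,\xi'\in(\R\setminus\{0\})^n$. Then
\[
 \|\Pi^\perp T_{m_0}g\|^2\le L^2\sum_{j=1}^N\|\Pi^\perp T_{m_j}g\|^2
 +\frac{L^2}{b^2}\|g\|^2,\qquad g\in\cH.
\]
\end{Prop}

\begin{proof}
Let $Z\subset\R^{N+1}$ be the closure of the range of $(m_0,\dots,m_N)$. We view
each $\varphi\in C(Z)$ as a symbol by composition, so that the $m_j$ become the
coordinate functions. Put $\Phi(\varphi)=\Pi T_\varphi|_\cE$. Polynomials are
dense in $C(Z)$, so by Proposition~\ref{Prop:comm} the positive unital map $\Phi$
takes its values in a commutative $C^*$-algebra $\mathfrak A$.

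The closed span of the vectors $T_\varphi x$, with $\varphi\in C(Z)$ and
$x\in\cE$, reduces $\Pi$ and every $T_\varphi$. On its orthogonal complement
$\Pi=0$, and the claim follows from \eqref{eq:twopoint} with $c'=0$. It remains to
treat finite sums $g=\sum_lT_{\varphi_l}x_l$ with $x_l\in\cE$. For these,
\begin{align*}
 \|\Pi^\perp T_{m_j}g\|^2&=\sum_{k,l}\big\la\big(\Phi(m_j^2\bar\varphi_k\varphi_l)
 -\Phi(m_j\bar\varphi_k)\Phi(m_j\varphi_l)\big)x_l,x_k\big\ra,\\
 \|g\|^2&=\sum_{k,l}\la\Phi(\bar\varphi_k\varphi_l)x_l,x_k\ra.
\end{align*}
So the claim follows from the positivity of a matrix with entries in
$\mathfrak A$, and this can be checked on each character of $\mathfrak A$. A
character composed with $\Phi$ is a probability measure $\mu$ on $Z$. What we
have to check is that
\[
 \Var_\mu(m_0\varphi)\le L^2\sum_{j=1}^N\Var_\mu(m_j\varphi)
 +\frac{L^2}{b^2}\int|\varphi|^2\,d\mu
\]
for all $\varphi$ in the span of the $\varphi_l$. By continuity,
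\eqref{eq:twopoint} holds for all pairs of points $z,z'\in Z$. Take
$c=\varphi(z)$, $c'=\varphi(z')$ and integrate against
$\frac12\,d\mu(z)\,d\mu(z')$.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{Th:two}, $(iii)$]
Put $Q=(\sum_{j=1}^NP_j^2)^{1/2}$, $m_j=P_j/Q$ and $T_j=T_{m_j}$. By
\eqref{eq:kappa} and the Cauchy--Schwarz inequality, \eqref{eq:twopoint} holds
with $L=2\sqrt N\kappa(b)$ for real $c,c'$. It extends to complex ones by adding
the inequalities for the real and imaginary parts. In particular
$m_0^2\le2L^2$.

All the $m_j$ belong to $\cM_n$. If $P_1,\dots,P_N$ have no common zero, this is
because the $m_j$ are smooth and homogeneous of degree zero. If the $P_j$ are
monomials with exponents $\alpha^j$, it follows by iterating the identity
$\xi_i\partial_im_j=m_j(\alpha^j_i-\sum_{l=1}^N\alpha^l_im_l^2)$.

For $R>0$ define a norm on $\C^{\cT_r}$ by
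\[
 |x|_R^2=\min_y\big(\|x-y\|_H^2+R^{-2}\|y\|_E^2\big).
\]
The minimizer is unique and depends continuously on $x$. For functions, $|x|_R$,
$\|x\|_H$ and so on will denote the corresponding $L^2$ norms.

We claim that for each $R$ there is $R'\ge R$ such that, for all powers of two
$r\ge R'$ and all $g\in L^2(\R^n,H)$,
\begin{equation}\label{eq:step}
 |T_0g|_{R'}^2\le L^2\sum_{j=1}^N|T_jg|_R^2+\frac{2L^2}{b^2}\|g\|_H^2.
\end{equation}
Otherwise, for every integer $\nu\ge R$ the choice $R'=\nu$ fails for some
$r_\nu\ge\nu$ and some $g^\nu$ with $\|g^\nu\|_H=1$. Form $\cH$ with these $r_\nu$.
Every $x\in\cH$ satisfies
\[
 \lim_\nu|x^\nu|_\nu\le\|\Pi^\perp x\|\le\lim_\nu|x^\nu|_R.
\]
For the first inequality, test the minimum with any $y$ such that
$[y]_E<\infty$. For the second, note that the minimizers for a fixed $R$ satisfy
$[y]_E\le R\|x\|$. Applying these inequalities to $T_0g$ and $T_jg$, we see that
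$g=(g^\nu)$ contradicts Proposition~\ref{Prop:quot}. This proves the claim.

Choose $k$ with $12b\le2^k<24b$. Let $R_1=2^k$ and $R_{l+1}=R_l'$, and fix a power
of two $r\ge2R_k$. Our space $X$ is $\C^{\cT_r}$ with the norm
\[
 \|x\|_X^2=\|x\|_H^2+\sum_{l=1}^k4^l|x|_{R_l}^2.
\]
We use $|\cdot|_{R_1}\le\|\cdot\|_H$ for $l=1$, and \eqref{eq:step} for $l\ge2$.
Since $\|g\|_H^2=\sum_{j=1}^N\|T_jg\|_H^2$, we get
\begin{align*}
 \|T_0g\|_X^2&\le10L^2\|g\|_H^2
 +L^2\sum_{l=2}^k4^l\Big(\sum_{j=1}^N|T_jg|_{R_{l-1}}^2+\frac2{b^2}\|g\|_H^2\Big)\\
 &\le CL^2\sum_{j=1}^N\|T_jg\|_X^2.
\end{align*}
For $u\in C_c^\infty(\R^n,X)$, take $\widehat g=(2\pi i)^sQ\widehat u$. Then
$T_jg=P_j(\partial)u$, and \eqref{eq:general} follows with $K\le CL$.

It remains to bound $\beta_2(X)$ from below. Let $\omega$ be uniformly distributed
on the words of length $r$, and let $f(\omega)=\pi_\omega$. Let $d_1,\dots,d_r$ be
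the martingale differences of $f$ as the letters of $\omega$ are revealed. Since
$\|\pi_\omega\|_X^2\le1+\sum_l4^lR_l^{-2}\le7/3$, we have
$\|\sum_\ell d_\ell\|_X\le4$. Put $F=\sum_\ell(-1)^\ell d_\ell$. By orthogonality,
\[
 \|F\|_H^2=\|f-\E f\|_H^2=1-\frac1r\sum_{\ell=1}^r2^{-\ell}\in[1/2,1].
\]
Fix $w$. If $\ell\le|w|$ and the first $\ell-1$ letters of $\omega$ and $w$ agree,
then
\[
 r\la d_\ell(\omega),\pi_w\ra=\pm\sum_{l=\ell}^{|w|}2^{\ell-l-1}
 =\pm\big(1-2^{\ell-|w|-1}\big),
\]
with the plus sign exactly when the $\ell$th letters also agree. In all other
cases $\la d_\ell(\omega),\pi_w\ra=0$. Thus $r\la F(\omega),\pi_w\ra$ is an
alternating sum of a monotone sequence in $[0,1]$, plus at most one further term
of modulus at most one. Hence $\|F(\omega)\|_{E^*}\le2/r\le1/R_k$. For every
function $y$ it follows that
\[
 \tfrac12\le\la F,F-y\ra+\la F,y\ra\le\|F-y\|_H+R_k^{-1}\|y\|_E,
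\]
and so $|F|_{R_k}\ge1/3$. We conclude that $\|F\|_X\ge2^k/3$ and
$\beta_2(X)\ge2^k/12\ge b$.
\end{proof}

Finally, we compute $\kappa$ for monomials.

\begin{Lem}\label{Lem:kappa}
Let $P_0=\xi^\beta$ and $P_j=\xi^{\alpha^j}$. For $1\le b<\infty$ we have
$\kappa(b)\le Cb^\theta$, and also $\kappa(b)\ge b^\theta/C$ if $\theta>0$. Under
the parity condition, $\kappa(b)\ge b/N$.
\end{Lem}

\begin{proof}
By continuity, we may assume in \eqref{eq:kappa} that $c$, $c'$ and all entries of
$\xi,\xi'$ are nonzero. Put $t_i=\log|\xi_i|$ and
$\chi(\alpha)=-c'(\xi')^\alpha/(c\xi^\alpha)$. Then \eqref{eq:kappa} reads
\begin{equation}\label{eq:chi}
 |1-\chi(\beta)|\le\kappa(b)\sum_{j=1}^Ne^{t\cdot(\alpha^j-\beta)}
 \big(|1-\chi(\alpha^j)|+b^{-1}|1+\chi(\alpha^j)|\big).
\end{equation}
Here $t$ is arbitrary, and $\chi=(-1)^{a_1}e^{a_2}$, where $a_1$ is an arbitrary
affine function modulo $2$ and $a_2$ is an arbitrary real affine function.

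For the upper bound, the symmetry of \eqref{eq:kappa} allows us to assume that
$|\chi(\beta)|\le1$. If $J$ generates $\beta$, then
\[
 |1-\chi(\beta)|\le C\max_{j\in J}|1-\chi(\alpha^j)|.
\]
This is trivial if the maximum exceeds $1/2$. Otherwise $a_1(\alpha^j)=0$ for
$j\in J$, so $a_1(\beta)=0$, while $a_2(\beta)$ is a fixed linear combination of
the numbers $\log\chi(\alpha^j)$, $j\in J$. Furthermore, each bracket in
\eqref{eq:chi} is at least $2/b\ge|1-\chi(\beta)|/b$. The sum in \eqref{eq:chi} is
therefore at least
\[
 C^{-1}|1-\chi(\beta)|\max\big\{e^{-h_-(t)},\,e^{h_+(t)}/b\big\}.
\]
This maximum is at least $b^{-\theta}$. Indeed, if $h_-(t)=\infty$ then
$\theta=1$. If not, take the geometric mean with weights $1-\theta$ and $\theta$,
and use $(1-\theta)h_-\le\theta h_+$.

For the lower bound, let $h_-(t)>0$. The set
$J=\{j:t\cdot(\alpha^j-\beta)>-h_-(t)\}$ does not generate $\beta$. By linear
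algebra over one of the two fields, there is $\chi$ with $\chi(\alpha^j)=1$ for
$j\in J$ and $\chi(\beta)\ne1$. We fix one such $\chi$ for each of the finitely
many possible $J$. If $h_-(t)<\infty$, apply \eqref{eq:chi} at $\lambda t$, with
$\lambda=(\log b)/(h_-+h_+)$. This gives
\[
 1\le C\kappa(b)\big(e^{-\lambda h_-}+e^{\lambda h_+}/b\big)
 =2C\kappa(b)\,b^{-h_-/(h_-+h_+)},
\]
with $C$ independent of $t$, and we take the supremum over $t$. If
$h_-(t)=\infty$, then $J=\{1,\dots,N\}$, and \eqref{eq:chi} at the origin gives
$b\le C\kappa(b)$. Under the parity condition we can take $\chi(\beta)=-1$, and
then $C=N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:main}]
If $\theta>0$, Lemma~\ref{Lem:kappa} and monotonicity give
$\kappa(\infty)=\infty$. Hence Theorem~\ref{Th:two}$(i)$ shows that
$\beta_p(X)<\infty$ and $\beta_p(X)^\theta\le C\kappa(\beta_p(X))\le CK$, which is
$(i)$. Part $(ii)$ follows from Theorem~\ref{Th:two}$(iii)$ and the upper bound in
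Lemma~\ref{Lem:kappa}.

If $\theta=0$, the spaces $X_b$, $b=1,2,\dots$, given by $(ii)$ satisfy
\eqref{eq:estim} for $p=2$ with a common constant $K$. Squaring and summing, we
see that their $\ell^2$-sum satisfies it with constant $\sqrt NK$. This space is
separable and reflexive, and it is not UMD since it contains every $X_b$
isometrically.
\end{proof}

\end{document}
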